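\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\area}{\operatorname{area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[$k$-free integers represented by a binary form]{A second term for the number of $k$-free integers represented by a binary form}
\author{Claude}
\date{Autonomous unpublished manuscript}

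\begin{abstract}
Let $R_{F,k}(Z)$ count the $k$-free integers in $[-Z,Z]$ that are values of an integral binary form $F$ of degree $d$ without repeated factors, and let $r$ be the maximal degree of an irreducible factor of $F$. For $k>7r/18$, Stewart and Xiao showed that $R_{F,k}(Z)\sim C Z^{2/d}$, with a logarithmic saving in the error term. We save a power of $Z$ in a range that contains theirs. If $d\ge12$, $F$ has no rational linear factor and $r/4+O((\log 2r)^2)\le k\le d$, we prove that
\[R_{F,k}(Z)=CZ^{2/d}-C'Z^{1/d}+O\big(Z^{1/d}e^{-c\sqrt{\log Z}}\big).\]
We also determine when $C'\ne0$. This case occurs, so the square root of the main term is the best possible bound for the error in their formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix a form $F\in\bZ[x,y]$ of degree $d\ge3$ whose discriminant does not vanish, and write $r$ for the maximum of the degrees of its irreducible factors over $\bQ$. Fix also an integer $k\ge2$. We call $F$ \emph{admissible} if no $k$-th power of a prime divides all of its values. Our subject is the number $R_{F,k}(Z)$ of $k$-free integers in $[-Z,Z]$ that belong to $F(\bZ^2)$.

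Lower bounds for $R_{F,k}(Z)$ were found by Gouv\^ea and Mazur \cite{GM} and by Stewart and Top \cite{ST}. The density of the pairs in a box at which $F$ is $k$-free was determined, for various ranges of $k$, by Greaves \cite{Gr}, Hooley \cite{Ho}, Browning \cite{Br} and Xiao \cite{Xi}, among others. Stewart and Xiao first counted all the integers represented by $F$ \cite{SX1}. They then proved \cite{SX2} that, for admissible $F$ and $k>7r/18$,
\begin{equation}\label{old}
R_{F,k}(Z)=C_{F,k}Z^{2/d}+O\left(\frac{Z^{2/d}}{\log Z\log\log Z}\right)
\end{equation}
with $C_{F,k}>0$. They also treated $(k,r)=(2,6)$ and $(3,8)$, with smaller savings.

We shall find the true size of the error in (\ref{old}) for a wide range of $k$. Put
\[K_n=\frac1{n+1}\binom{2n}{n},\qquad \tau_n=\Big(1+\frac1n\Big)K_n^{-1/n},\qquad \sigma_r=3+\sum_{3\le n<r}\tau_n .\]
By Lemma \ref{numbers} below, $\sigma_r\le r/4+\frac12(\log r)^2+2$ for $r\ge3$. Put also $\eta(Z)=\exp(-\sqrt{\log Z})$.

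\begin{theorem}\label{T1}
Suppose that $F$ is admissible and has no linear factor over $\bQ$, that $d\ge12$, and that $\sigma_r+1\le k\le d$. There are numbers $C_{F,k}>0$, $C'_{F,k}\ge0$ and $c>0$ such that
\begin{equation}\label{new}
R_{F,k}(Z)=C_{F,k}Z^{2/d}-C'_{F,k}Z^{1/d}+O\big(Z^{1/d}\eta(Z)^c\big).
\end{equation}
\end{theorem}

For $r\ge100$ the condition $k\ge\sigma_r+1$ is weaker than $k>7r/18$. The function $\eta$ enters only through sums of the M\"obius function. If $\zeta(s)$ has no zeros in some half-plane $\Re s>1-\delta$ with $\delta>0$, then all our results hold with $\eta(Z)=1/Z$, and the error in (\ref{new}) is $O(Z^{1/d-c})$. Such a half-plane is the main theorem of the recent preprint \cite{O2}, on which we do not otherwise rely.

The next theorem covers every case treated in \cite{SX2}. Put $\theta=\sigma_r/k$, except that $\theta=1.98$ when $(k,r)$ is $(2,5)$ or $(2,6)$, and put
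\[\omega=\max\Big\{\frac4{k+1},\frac{d\theta}{d-2+\theta}\Big\}.\]
Let $\kappa=\max\{1,\omega\}$ if $F$ has no linear factor over $\bQ$, and let $\kappa=\max\{1+\frac1k,1+\frac1{d-1},\omega\}$ otherwise. If $\theta<2$ then $\kappa<2$.

\begin{theorem}\label{T2}
Suppose that $F$ is admissible and $\theta<2$. There is a number $C_{F,k}>0$ such that, for every $\ep>0$,
\[R_{F,k}(Z)=C_{F,k}Z^{2/d}+O\big(Z^{\kappa/d+\ep}\big)\]
when $d\ge12$. When $d\le11$ the same holds with an additional error $O(Z^{\beta_F+\ep})$, where $\beta_F<2/d$ is the exponent in \cite[Theorem 1.1]{SX1}.
\end{theorem}

The condition $\theta<2$ holds for $k>r/8+O((\log 2r)^2)$, and in particular whenever $k>7r/18$ or $(k,r)$ is $(2,6)$ or $(3,8)$. If the hypothesis $k\le d$ is dropped from Theorem \ref{T1}, then Theorem \ref{T2} still gives the error $O(Z^{1/d+\ep})$.

Implied constants may depend on $F$, $k$ and $\ep$. They are not effective, since we use Roth's theorem. The letters $c$ and $\delta$ stand for small positive numbers that depend on $F$ and $k$. Like $\ep$, they may change from line to line.

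Both theorems rest on a count of pairs. Let $\cN_{F,k}(Z)$ be the set of $\Bx\in\bZ^2$ such that $F(\Bx)$ is $k$-free and $0<|F(\Bx)|\le Z$, and let $N_{F,k}(Z)$ be its cardinality. Without the $k$-free condition such pairs were counted by Mahler \cite{Ma}. Write $A_F$ for the area of the region $|F|\le1$ and $\rho_F(m)$ for the number of zeros of $F$ in $(\bZ/m\bZ)^2$, and put
\[c_{F,k}=A_F\prod_p\big(1-\rho_F(p^k)p^{-2k}\big).\]
In the following theorem $F$ need not be admissible, and any $d\ge3$ is allowed.

\begin{theorem}\label{T3}
If $\theta<2$ then $N_{F,k}(Z)=c_{F,k}Z^{2/d}+O(Z^{\kappa/d+\ep})$. If $F$ has no linear factor over $\bQ$, $k\le d$ and $\omega<1$, then the error is $O(Z^{1/d}\eta(Z)^c)$.
\end{theorem}

Thus $N_{F,k}(Z)$ has no second term of order $Z^{1/d}$ in the range of Theorem \ref{T1}. The second term in (\ref{new}) comes from conics on the smooth surface
\[\mathcal X:\ F(x,y)=F(x',y')\]
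in $\bP^3$. By a conic we mean a geometrically irreducible curve of degree $2$.

\begin{theorem}\label{T4}
In Theorem \ref{T1}, $C'_{F,k}>0$ if and only if some conic on $\mathcal X$ defined over $\bQ$ contains an integer point $(x,y,x',y')$ with $F(x,y)$ $k$-free.
\end{theorem}

A formula for $C'_{F,k}$ is given in (\ref{Cprime}). As an example, take $n\ge4$ and
\[F=(x^3-4xy^2)^n+2y^{3n},\]
which is irreducible by Eisenstein's criterion. The conic $y=y'$, $x^2+xx'+x'^2=4y^2$ lies on $\mathcal X$ and contains $(0,1,2,1)$, and $F(0,1)=2$. For this form the error in (\ref{old}) therefore has exact order $Z^{1/d}$ whenever $\sigma_d+1\le k\le d$.

To handle large $k$-th power divisors we factor in a number field and apply the real determinant method of Bombieri and Pila \cite{BP}. This combination was used for polynomials in one variable by Heath-Brown \cite{HB2}, by Reuss \cite{Re}, and in OpenAI's recent work \cite{O1} on squarefree values of quartics. The last of these also counts by lowering the dimension one step at a time. Our determinant uses both positive and negative powers of the divisor, much as in the factoring algorithm of \cite{BDH}. The congruence lattices go back to Greaves \cite{Gr}, and the covering of the cusps to Heath-Brown \cite{HB1}.

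Stewart and Xiao conjecture that $R_{F,k}(Z)\sim C_{F,k}Z^{2/d}$ for every admissible $F$ and every $k\ge2$. We do not prove this: our method gives nothing when $k\le r/8$.

\section{Preliminary lemmas}

\begin{lemma}\label{numbers}
The sequence $\tau_n$ decreases, and $\sigma_r\le r/4+\frac12(\log r)^2+2$ for $r\ge3$. If $k>7r/18$, or $(k,r)$ is $(2,6)$ or $(3,8)$, then $\theta<2$. If $d\ge12$ and $k\ge\sigma_r+1$, then $\omega<1$.
\end{lemma}

\begin{proof}
Since $K_0=1$ and $K_{n+1}/K_n=(4n+2)/(n+2)$ increases, so does $K_n^{1/n}$. The numbers $\tau_3,\dots,\tau_7$ are less than $0.780$, $0.647$, $0.569$, $0.518$, $0.481$ respectively. This gives the bound for $r\le8$. It also gives $\sigma_4<4$, and $\sigma_r<2+r/2$ for $r\ge8$. For $n\ge8$ the inequality $\binom{2n}n\ge4^n/(2\sqrt n)$ gives $4\tau_n\le n^{5/(2n)}$, whence
\[\tau_n\le\frac14+\frac{\log n}{n+1}\le\frac14+\frac{(\log(n+1))^2-(\log n)^2}2 .\]
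The bound for $r>8$ follows by summation.

The assertion about $\theta$ is now clear if $k=2$ or $r\le8$. In the other cases $k\ge3$ and $\sigma_r<2+9k/7<2k$. In the last assertion we have $k\ge4$ and $\sigma_r\le\sigma_d<d-2$, so that $\theta<(d-2)/(d-1)$ and $\omega<1$.
\end{proof}

For $\Bx=(x,y)$ put $|\Bx|=\max\{|x|,|y|\}$. The \emph{direction} of a non-zero integer vector is its class in $\bP^1(\bQ)$. A \emph{lattice} is a subgroup of $\bZ^2$ of finite index.

\begin{lemma}\label{gon}
Let $\Pi\subset\bR^2$ be a convex body symmetric about $0$. Let $\Lambda$ be a lattice of determinant $D$, with successive minima $\lambda_1\le\lambda_2$ relative to $\Pi$.
\begin{enumerate}
\item[(i)] The non-zero points of $\Lambda\cap\Pi$ have $O(1+\area(\Pi)/D)$ directions.
\item[(ii)] If $\mathcal T\subset\Pi\setminus\{0\}$ is semialgebraic of bounded complexity, then
\[|\mathcal T\cap\Lambda|=\area(\mathcal T)/D+O(\min\{\lambda_1^{-1},\lambda_1^{-2}\}).\]
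\end{enumerate}
\end{lemma}

\begin{proof}
By Minkowski's theorem $\area(\Pi)/D\asymp(\lambda_1\lambda_2)^{-1}$. In a reduced basis of $\Lambda$ the two coordinates of a point of $\Pi$ are $O(1/\lambda_1)$ and $O(1/\lambda_2)$. This proves (i), since there is at most one direction if $\lambda_2>1$. If $\lambda_1\le1$, then (ii) is Davenport's lemma \cite{Da} in these coordinates. If $\lambda_1>1$, then $\mathcal T\cap\Lambda$ is empty and $\area(\mathcal T)/D\ll\lambda_1^{-2}$.
\end{proof}

Let $B\ge1$, and let $Y$ run through $B,2B,4B,\dots$. We define \emph{cells of level $Y$}. The only cell of level $B$ is the square $|\Bx|\le B$. For $Y>B$ the cells are the convex bodies
\[\{\Bx\in\bR^2:|\Bx|\le Y,\ |\ell(\Bx)|\le C_0B^dY^{1-d}\},\]
where $\ell$ runs through the $d$ linear factors of $F$ over $\bC$ and $C_0$ is a large constant. At any $\Bx$, all but at most one of these factors are $\gg|\Bx|$. Hence the cells of level $Y$ cover the points with $|F(\Bx)|\le B^d$ and $Y/2<|\Bx|\le Y$. Each has area $O(B^dY^{2-d})$, and on each $|F|\ll B^d$.

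By Roth's theorem, $|\ell(\Bx)|\gg|\Bx|^{-1-\ep}$ for integer vectors with $\ell(\Bx)\ne0$. So the integer solutions of $0<|F(\Bx)|\le B^d$ satisfy $|\Bx|\ll B^{2d}$. They lie in $O(\log2B)$ cells, and the cells of higher level have total area $O(1)$. By Lemma \ref{gon}(i), for $X\ge B$,
\begin{equation}\label{cusp}
|\{\Bx\text{ primitive}:0<|F(\Bx)|\le B^d,\ |\Bx|>X\}|\ll B^dX^{2-d}+\log2B .
\end{equation}

For a lattice $\Lambda$ let $\|\Lambda\|$ be the least non-zero value of $|F|^{1/d}$ on $\Lambda$, and put
\[\Delta(\Lambda,B)=|\{\Bx\in\Lambda:0<|F(\Bx)|\le B^d\}|-A_FB^2/\det\Lambda .\]
For a rational linear factor $\ell$ of $F$, let $\Bv_\ell$ be a shortest non-zero vector of $\Lambda$ on the line $\ell=0$.

\begin{lemma}\label{uniform}
Let $\det\Lambda=D$, $B\ge1$ and $1/(d-1)\le\xi\le1$. Then
\[\Delta(\Lambda,B)\ll\frac1D+\Big(\min\Big\{\frac B{\|\Lambda\|},\frac{B^2}{\|\Lambda\|^2}\Big\}+\sum_\ell\frac{B^{1+\xi}}{|\Bv_\ell|^{1-\xi}D^{\xi}}\Big)\log2B,\]
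where $\ell$ runs through the rational linear factors of $F$.
\end{lemma}

\begin{proof}
Partition the region $0<|F|\le B^d$ into semialgebraic pieces of bounded complexity, one in each cell. The cells of high level contribute $O(1/D)$. Let $\Pi$ be one of the other cells, of level $Y$, and let $\Bv\in\Lambda$ attain $\lambda_1$. If $F(\Bv)\ne0$, then $\|\Lambda\|\ll\lambda_1B$ and Lemma \ref{gon}(ii) suffices.

Otherwise $\Bv=\pm\Bv_\ell$ for some $\ell$, and the error is $\ll1/\lambda_1\le Y/|\Bv_\ell|$. It is also $\ll\area(\Pi)/D$. Indeed, if $\lambda_2>1$ the piece contains no point of $\Lambda$, and if $\lambda_2\le1$ then $1/\lambda_1\le1/(\lambda_1\lambda_2)$. The error is therefore
\[\ll(Y/|\Bv_\ell|)^{1-\xi}(B^dY^{2-d}/D)^\xi,\]
and this is largest at $Y=B$.
\end{proof}

\begin{lemma}\label{vdc}
If $F$ has no linear factor over $\bQ$, then $\Delta(\Lambda,B)\ll B^{1-\delta}\det\Lambda$ for $B\ge1$.
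\end{lemma}

\begin{proof}
We may take $B$ large. Let $H$ be a small positive power of $B$. The part of the region with $|y|>BH$ lies in cells of level $Y>BH$. For such a cell with $\lambda_1\le1$, Roth's theorem gives $\lambda_1^2B^dY^{2-d+\ep}\gg1$. By Lemma \ref{gon}(ii), this part contributes $O(B^{1+\ep}H^{-1/2})$ to $\Delta(\Lambda,B)$.

Put $D=\det\Lambda$, $T=B/D$ and $\mathcal R=\{\Bx:|F(\Bx)|\le1,\ |y|\le H\}$. The lattice $\Lambda$ is a union of $D$ cosets of $D\bZ^2$. So it suffices to show that the number of points of any translate $\bZ^2+(a,b)$ in $T\mathcal R$ is
\begin{equation}\label{inner}
T^2\area(\mathcal R)+O\big(TH^{-c}+(1+T^{2/3})H^{O(1)}\big).
\end{equation}

Since $F(1,0)\ne0$, the section $\{x:|F(x,y)|\le1\}$ has a finite length $u(y)$. This is continuous in $y$, and $u(\pm H)\ll1/H$. Off a finite set $E$ of values of $y$, the section is a union of disjoint intervals whose endpoints are analytic algebraic functions $h(y)$. No $h$ is linear. For if $F(h(y),y)=\pm1$ with $h$ linear, then every linear factor of $F$ is constant on the line $x=h(y)$, and the factors are all proportional. After enlarging $E$ we may thus suppose that each $h''$ is monotonic and non-zero between the points of $E$. Puiseux expansions show that $|h'|$, $|h''|$ and $|h''|^{-1}$ are at most $H^{O(1)}$ when $|y|\le H$ and $y$ has distance at least $1/H$ from $E$. They also show that $u$ has variation $O(H^{-c})$ within distance $1/H$ of $E$.

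Let $\psi(z)=z-\lfloor z\rfloor-\frac12$. The row at height $y\in\bZ+b$ contains $Tu(y/T)+O(1)$ points. We use this for the $O(1+T/H)$ rows with $y/T$ within $1/H$ of $E$. For the other rows the $O(1)$ is a sum of terms $-\psi(\phi(y))$, where $\phi(y)=\pm(Th(y/T)-a)$. On an interval $J$ where $\phi''$ is monotonic and non-zero, van der Corput's estimate \cite[Chapter 2]{Kr} gives
\[\sum_{y\in J\cap(\bZ+b)}\psi(\phi(y))\ll1+\int_J|\phi''|^{1/3}+\max_J|\phi''|^{-1/2}\ll(1+T^{2/3})H^{O(1)}.\]
Finally, by Euler's summation formula,
\[\sum_{\substack{y\in\bZ+b\\|y|\le TH}}Tu(y/T)=T^2\area(\mathcal R)+\int_{-TH}^{TH}\psi(y-b)u'(y/T)\,dy+O(T/H).\]
The integral is $O(TH^{-c})$ where $y/T$ is within $1/H$ of $E$. Elsewhere it is $H^{O(1)}$ by the second mean value theorem. This proves (\ref{inner}).
\end{proof}

\begin{lemma}\label{surface}
Let $d\ge12$. Then $\mathcal X$ contains finitely many lines and conics. It has $O(X^{0.885})$ rational points of height at most $X$ outside those lines and conics that are defined over $\bQ$.
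\end{lemma}

\begin{proof}
By Colliot-Th\'el\`ene's theorem \cite[Theorem 12]{HB1}, a smooth surface of degree $d$ in $\bP^3$ contains finitely many irreducible curves of degree at most $d-2$. Salberger \cite{Sa} proved that it has $O(X^{3/\sqrt d+\ep})$ rational points of height at most $X$ outside them. (For $d\ge16$ the exponent $3/\sqrt d+2/(d-1)+\ep$ of \cite[Theorem 11]{HB1} is enough.) An irreducible curve of degree at least $3$ has $O(X^{2/3+\ep})$ such points \cite[Theorem 5]{HB1}, and one that is not defined over $\bQ$ has finitely many.
\end{proof}

\section{Outline of the proof of Theorem \ref{T3}}

From now on $B=Z^{1/d}$. Factor $F$ in $\bZ[x,y]$ into forms $f$ that are irreducible over $\bQ$. Call a prime \emph{good} if it divides neither the discriminant of $F$ nor $f(1,0)$ for any non-linear $f$.

Let $\cL(p^j)$ be the set of lattices $\bZ\Ba+p^j\bZ^2$ with $p\nmid\Ba$ and $p^j\mid F(\Ba)$. It has at most $d$ members when $p$ is good. The set of $\Bx$ with $p^k\mid F(\Bx)$ is the union of the lattices
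\begin{equation}\label{list}
p^{\lceil k/d\rceil}\bZ^2\qquad\text{and}\qquad p^i\Lambda\quad(0\le i<k/d,\ \Lambda\in\cL(p^{k-di})).
\end{equation}
By inclusion and exclusion, the indicator function of its complement can be written as $1+\sum_{\Lambda\in\cW_p}w(\Lambda)1_\Lambda$. Here there are $O(1)$ terms, the coefficients are $O(1)$, and each $\Lambda$ is an intersection of lattices (\ref{list}). In particular $\det\Lambda\ge p^2$. When $k\le d$ we use the expansion of
\begin{equation}\label{smallk}
(1-1_{p\bZ^2})\Big(1-\sum_{\Lambda\in\cL(p^k)}1_\Lambda\Big).
\end{equation}

Let $\cW$ be the family of lattices $\Lambda=\bigcap_{p\mid m}\Lambda_p$ with $m$ squarefree and $\Lambda_p\in\cW_p$, and put $w(\Lambda)=\prod_{p\mid m}w(\Lambda_p)$. For each $m$ there are $O(m^\ep)$ such lattices. They satisfy $w(\Lambda)\ll m^\ep$ and
\begin{equation}\label{lower}
\|\Lambda\|\ge m^{k/d}.
\end{equation}
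The series $\sum w(\Lambda)/\det\Lambda$ converges absolutely to $c_{F,k}/A_F$. Multiplying the indicator functions over all $p$, we obtain
\begin{equation}\label{exact}
N_{F,k}(Z)-c_{F,k}B^2=\sum_{\Lambda\in\cW}w(\Lambda)\Delta(\Lambda,B).
\end{equation}

In view of Lemma \ref{uniform}, we need to know that $\|\Lambda\|$ is seldom small. Let $\cL$ be the set of lattices $\bigcap_{p\mid m}\Lambda_p$ with $m$ squarefree and $\Lambda_p\in\cL(p^k)$. Such a lattice has determinant $m^k$, and we call $m$ its \emph{modulus}. Put
\[L(V)=|\{\Lambda\in\cL:\|\Lambda\|\le V\}|.\]
In Sections 4 and 5 we prove that
\begin{equation}\label{key}
L(V)\ll V^{\omega+\ep},
\end{equation}
and in Section 6 we use this to estimate (\ref{exact}).

\section{An estimate for $S_f(X)$}

Let $f$ be an irreducible factor of $F$, of degree $s$. Consider the lattices in $\cL$ whose modulus $m$ is a product of good primes, satisfies $m^k>2X^2$, and is such that $m^k$ divides $f$ on the lattice. Let $S_f(X)$ be the number of directions of vectors $\Bx$ in these lattices with $|\Bx|\le X$ and $F(\Bx)\ne0$. The vectors need not be primitive. We shall prove that
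\begin{equation}\label{Sf}
S_f(X)\ll X^{\theta+\ep}.
\end{equation}
If $s=1$ there are no such vectors for large $X$, so suppose that $s\ge2$.

Let $\gamma$ be a root of $f(x,1)$, let $K=\bQ(\gamma)$ and put $a_0=f(1,0)$. For $p\mid m$ the lattice $\Lambda_p$ is given by a congruence $x\equiv\nu y\pmod{p^k}$. By Hensel's lemma we may take $\nu$ to be a root of $f(x,1)$ in $\bZ_p$, and this root defines a prime ideal of $K$ of norm $p$. The product of these prime ideals is an ideal $\mathfrak m$ of norm $m$, and our lattice consists of the $\Bx$ with $\mathfrak m^k\mid a_0(x-\gamma y)$. Since $m^k>2X^2$, its vectors with $|\Bx|\le X$ are parallel. So $\mathfrak m$ determines the direction.

Choose $\mathfrak c$ from a fixed set of integral representatives of the ideal classes so that $\mathfrak m\mathfrak c=(\beta)$. By the unit theorem we may suppose that all conjugates of $\beta$ have size $\asymp m^{1/s}$. Fix a positive integer $b_0$ divisible by every $\mathfrak c^k$. Then $\alpha=a_0b_0(x-\gamma y)\beta^{-k}$ is a non-zero integer of $K$. With subscripts denoting conjugates, we have
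\begin{equation}\label{factor}
\alpha_i\beta_i^k=\ell_i(\Bx),\qquad \ell_i(\Bx)=a_0b_0(x-\gamma_iy)\qquad(1\le i\le s).
\end{equation}

Select one triple $(\Bx,\alpha,\beta)$ for each direction. At the cost of a factor $O(\log X)$ we may fix $\mathfrak c$ and suppose that
\[|\beta_i|\asymp U,\qquad |\alpha_i|\ll XU^{-k},\qquad 1\le U\ll X^{1/k}.\]
Distinct triples then have distinct $\beta$. We regard $\beta$ as a point of $\bZ^s$ by means of an integral basis.

\begin{lemma}\label{det}
Let $1\le n<s$ and $Q\ge X^{\tau_n/k+\ep}$. The selected $\beta$ in any cube of side $U/Q$ lie on an algebraic subset of $\bC^s$ of dimension at most $n$ and degree $O(1)$.
\end{lemma}

\begin{proof}
We may suppose that $X$ is large. Let $j$ be a large integer, to be chosen in terms of $n$, $k$ and $\ep$. For $\Be\in\bZ^n$ put $e_i^{\pm}=\max\{\pm e_i,0\}$ and
\[|\Be|_*=\max\Big\{\sum_i e_i^+,\sum_i e_i^-\Big\},\qquad g_i=\lceil e_i^-/k\rceil,\qquad g=\sum_i g_i .\]
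Thus $g\le n+|\Be|_*/k$. For each integer $l$ with $0\le l\le j-n-|\Be|_*/k$ put
\[\Phi_{\Be,l}=x^ly^{j-g-l}\prod_{i=1}^n\ell_i(\Bx)^{g_i}\beta_i^{e_i}.\]
As Laurent polynomials in $x,y,\beta_1,\dots,\beta_n$ these are linearly independent, and each is a form of degree $j$ in $\Bx$. Their values at our triples are algebraic integers, because $\ell_i(\Bx)^{g_i}\beta_i^{e_i}=\alpha_i^{g_i}\beta_i^{e_i+kg_i}$ by (\ref{factor}). The region $|\Be|_*\le1$ in $\bR^n$ has volume
\[\sum_{i=0}^n\binom ni\frac1{i!\,(n-i)!}=\frac1{n!}\binom{2n}n .\]
Summing over $l$, we see that the number $R$ of functions $\Phi_{\Be,l}$ satisfies
\[R\sim K_nk^nj^{n+1}/n!\qquad(j\to\infty).\]

Take any $R$ triples with $\beta$ in the cube, and let $\mathcal D$ be the determinant of the values of the $\Phi_{\Be,l}$ at them. The index set is invariant under $\Be\mapsto-\Be$, so the degrees of the columns in $\beta$ add up to zero. Hence $\mathcal D=X^{jR}\mathcal D'$, where $\mathcal D'$ is the same determinant at the points $(\Bx/X,\beta/U)$.

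Let $\beta^0$ be one of the $R$ points and put $z_i=(\beta_i-\beta_i^0)/U$, so that $z_i\ll1/Q$. Since $|\beta_i^0|\asymp U$, Taylor's theorem expands each column of $\mathcal D'$, to any fixed order and with bounded coefficients, in the monomials
\[(x/X)^l(y/X)^{j-l}z_1^{h_1}\cdots z_n^{h_n}.\]
Expand $\mathcal D'$ by multilinearity. The terms in which a monomial is repeated vanish. So $\mathcal D'\ll_jQ^{-\Sigma}$, where $\Sigma$ is the least possible sum of the degrees in $z$ of $R$ distinct monomials. There are $(j+1)\binom{v+n}n$ monomials of degree at most $v$ in $z$, and this number reaches $R$ at $v\sim kjK_n^{1/n}$. Therefore
\[\Sigma\sim\frac n{n+1}kjK_n^{1/n}R=\frac{kjR}{\tau_n}.\]
Fix $j$ so large that $(\tau_n/k+\ep)\Sigma>jR$. Then $|\mathcal D|<1$ for large $X$. The conjugates of $\mathcal D$ arise on replacing $1,\dots,n$ by other distinct indices, and they obey the same bound. Hence $\mathcal D=0$.

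So some non-trivial linear combination of the $\Phi_{\Be,l}$ vanishes at all the triples belonging to the cube. The same argument applies to every set $I$ of $n$ indices. On clearing denominators we get non-zero polynomials $P_I(\Bx,(\beta_i)_{i\in I})$ of bounded degree, homogeneous in $\Bx$, that vanish at these triples. By B\'ezout's theorem their common zero set in $\bP^1\times\bC^s$ has $O(1)$ components, each of degree $O(1)$.

A component on which $t=(x:y)$ is constant contains at most one selected point. On any other component, every $n$ of the functions $\beta_i$ are algebraically dependent over $\bC(t)$, so the dimension is at most $n$. Projection to $\bC^s$ completes the proof.
\end{proof}

A real algebraic set in $\bR^s$ of dimension at most $n$, defined by polynomials of bounded degree, meets $O(M^n)$ of the $M^s$ equal subcubes of a cube. This follows from Wongkew's bound \cite{Wo} for the volume of its tubular neighbourhoods.

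Suppose that $s\ge4$. Let $Q_2$ be the least power of $2$ that is at least $U$. For $3\le n<s$ let $Q_n$ be the least power of $2$ that is at least $\min\{U,X^{\tau_n/k+\ep}\}$. Then $Q_{s-1}\le\dots\le Q_2$. Let $M_n$ be the number of cubes in the grid of side $U/Q_n$ that contain a selected $\beta$. Clearly $M_{s-1}\ll Q_{s-1}^s$. For $3\le n<s$ we have
\[M_{n-1}\ll M_n(Q_{n-1}/Q_n)^n.\]
Indeed, either $Q_n\ge U$, in which case $Q_{n-1}=Q_n$, or Lemma \ref{det} applies to each cube of side $U/Q_n$. The number of triples is therefore
\begin{equation}\label{count}
\ll M_2\ll Q_2^3\prod_{3\le n<s}Q_n\ll X^\ep U^3\prod_{3\le n<s}\min\{U,X^{\tau_n/k}\}.
\end{equation}
For $s\le3$ the final bound is trivial. As $U\ll X^{1/k}$, it is $O(X^{\sigma_s/k+\ep})$. This proves (\ref{Sf}), except that for $k=2$ and $s\in\{5,6\}$ we still need the exponent $1.98$.

In that case, if $U\le X^{0.343}$ then (\ref{count}) is $\ll U^4X^{(\tau_4+\tau_5)/2+\ep}\ll X^{1.98}$. If $U>X^{0.343}$, fix one of the $O((X/U^2)^6)$ values of $\alpha$. By (\ref{factor}), the class of $\beta$ in $\bP^{s-1}(\bQ)$ then determines the direction of $\Bx$. Eliminating $\Bx$ shows that this class lies on $s-2$ quadrics, which are diagonal in the $\beta_i$. No two of the $\ell_i$ are proportional, so the intersection is a smooth curve. It is therefore geometrically irreducible of degree $2^{s-2}\ge8$. Such a curve has $O(U^{1/4})$ rational points of height $O(U)$, uniformly in its coefficients \cite[Theorem 2]{CCDN}. So there are $O(X^6U^{-47/4})=O(X^{1.98})$ triples, and (\ref{Sf}) is proved.

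\section{An estimate for $L(V)$}

We now prove (\ref{key}). Deleting from the modulus the primes that are not good enlarges a lattice, and this operation is $O(1)$-to-one. So we may suppose that all primes dividing the moduli are good.

Let $\Lambda\in\cL$ have modulus $m$ and contain a vector $\Bv$ with $0<|F(\Bv)|\le V^d$. Write $\Bv=g\Bv_0$ with $\Bv_0$ primitive. Let $L^*(V)$ count those $\Lambda$ for which $\Bv$ can be chosen with $m\mid F(\Bv_0)$.

Suppose that $p\mid m$ and $p\nmid F(\Bv_0)$, and write $\Lambda_p=\bZ\Ba+p^k\bZ^2$. Then $p\nmid\det(\Ba,\Bv_0)$ while $p^k\mid\det(\Ba,\Bv)$, so $p^k\mid g$. If $e$ is the product of all such primes, then $e^{-k}\Bv$ lies in $\bigcap_{p\mid m/e}\Lambda_p$. Hence
\[L(V)\ll\sum_{e\le V^{1/k}}e^\ep L^*(V/e^k).\]
Since $k\omega>2$, it is enough to prove (\ref{key}) for $L^*(V)$.

Put $M=V^{2/(k+1)}$. There are $O(M^{1+\ep})$ lattices with $m\le M$. For the others we count the directions of $\Bv$. Because $m\mid F(\Bv_0)$, each direction accounts for $O(V^\ep)$ lattices. Form the cells of Section 2 with $V$ in place of $B$, and fix one of the $O(\log2V)$ cells that can contain $\Bv$. Let $Y$ be its level and put $M'=\max\{M^2,(2Y^2)^{1/k}\}$.

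If $m$ has a divisor $m'$ with $M<m'\le M'$, then $\Bv$ lies in a member of $\cL$ of modulus $m'$. By Lemma \ref{gon}(i) this allows
\[\ll\sum_{M<m'\le M'}m'^{\,\ep}\big(1+V^2m'^{-k}\big)\ll V^\ep\big(V^{4/(k+1)}+Y^{2/k}\big)\]
directions.

Suppose that $m>M$ has no such divisor. For each $p\mid m$, exactly one irreducible factor $f$ of $F$ is divisible by $p^k$ on $\Lambda_p$. This gives a factorization $m=\prod_fm_f$. If every $m_f$ were at most $M$, some partial product would lie in $(M,M^2]$. So some $m_f$ exceeds $M$, and hence exceeds $M'$. The direction of $\Bv$ is then counted by $S_f(Y)$.

By (\ref{Sf}), and since $\theta\ge2/k$, the cell contributes $O(V^\ep(V^{4/(k+1)}+Y^\theta))$ directions. By Lemma \ref{gon}(i) it also contributes $O(1+V^dY^{2-d})$. As
\[\min\{Y^\theta,V^dY^{2-d}\}\le V^{d\theta/(d-2+\theta)},\]
we obtain (\ref{key}).

\section{The proof of Theorem \ref{T3}}

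If $k\le d$ then, by (\ref{smallk}), the members of $\cW$ and their weights are
\begin{equation}\label{members}
g\Lambda^{(e)},\qquad w(g\Lambda^{(e)})=\mu(m)\mu(e)\mu(g).
\end{equation}
Here $\Lambda\in\cL$ has modulus $m$, $e\mid m$, $\Lambda^{(e)}=\Lambda\cap e\bZ^2$, and $g$ is squarefree and prime to $m$. Since $\|g\Lambda^{(e)}\|\ge g\|\Lambda\|$, it follows from (\ref{lower}) and (\ref{key}) that
\[\sum_{\Lambda\in\cW,\ \|\Lambda\|\le V}|w(\Lambda)|\ll V^{\max\{1,\omega\}+\ep}.\]
If $k>d$ this bound follows from (\ref{lower}) alone.

Apply Lemma \ref{uniform} to each term of (\ref{exact}). The terms $1/D$ contribute $O(1)$. Since $\omega<2$, dyadic summation over $\|\Lambda\|$ shows that the terms involving $\|\Lambda\|$ contribute $O(B^{\max\{1,\omega\}+\ep})$.

Now let $\ell$ be a rational linear factor of $F$, and write $\Bv_\ell=n(\Lambda)\mathbf b$ with $\mathbf b$ primitive and $n(\Lambda)>0$. The series
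\[\sum_{\Lambda\in\cW}|w(\Lambda)|\,n(\Lambda)^{\xi-1}(\det\Lambda)^{-\xi}\]
is an Euler product. Let $\Lambda\in\cW_p$. If $n(\Lambda)\ge p$, its term is $O(p^{-1-\xi})$. If $n(\Lambda)=1$, then $\Lambda$ contains a primitive vector, so by (\ref{list}) it lies in a member of $\cL(p^k)$, and its term is $O(p^{-k\xi})$. The series therefore converges for $\xi=\max\{1/(d-1),1/k+\ep\}$. This proves the first assertion.

For the second assertion we use (\ref{members}) and parameters $M\ge1$ and $1\le H\le B^{1/2}$. By Lemma \ref{uniform}, (\ref{lower}) and (\ref{key}), and since $\omega<1$, the terms with $m>M$ contribute
\begin{equation}\label{large}
\ll1+B(\log B)^2\sum_{\Lambda\in\cL,\ \|\Lambda\|\ge M^{k/d}}\|\Lambda\|^{\ep-1}\ll1+B(\log B)^2M^{-\delta}.
\end{equation}

For either choice of $\eta$ in the introduction, the corresponding zero-free region gives $\sum_{g\le z}\mu(g)\ll z\eta(z)^c$. The sum restricted to $(g,m)=1$ equals $\sum_a\sum_{g\le z/a}\mu(g)$, where $a$ runs through the integers composed of primes dividing $m$. Also $\eta(z/a)^c\ll a^{1/2}\eta(z)^c$ for $a\le z$. Hence
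\begin{equation}\label{mobius}
\sum_{g\le z,\ (g,m)=1}\mu(g)\ll mz\eta(B)^c\qquad(z\ge B^{1/2}).
\end{equation}

Fix $\Lambda$ and $e$ with $m\le M$, and consider the sum over $g$. We have $\Delta(g\Lambda^{(e)},B)=\Delta(\Lambda^{(e)},B/g)$ and $\det\Lambda^{(e)}\le M^{k+2}$. By Lemma \ref{vdc}, the terms with $g\le B/H$ contribute $O(M^{k+2}BH^{-\delta})$. The remaining terms contribute
\[\sum_{\substack{\Bx\in\Lambda^{(e)}\\0<|F(\Bx)|\le H^d}}\ \sum_{\substack{B/H<g\le B|F(\Bx)|^{-1/d}\\(g,m)=1}}\mu(g)-\frac{A_FB^2}{\det\Lambda^{(e)}}\sum_{\substack{g>B/H\\(g,m)=1}}\frac{\mu(g)}{g^2}.\]
There are $O(H^2)$ vectors $\Bx$ here. So by (\ref{mobius}) and partial summation this expression is $O(MH^2B\eta(B)^c)$.

There are $O(M^2)$ choices of $\Lambda$ and $e$. Take $H=\eta(B)^{-c/3}$ and $M=H^{\delta/(2k+8)}$. The terms with $m\le M$ then contribute $O(BH^{-\delta/2})$. Together with (\ref{large}) this proves Theorem \ref{T3}. \qed

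\section{The proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}}

Let $\Aut F$ be the finite group of $A\in\operatorname{GL}_2(\bQ)$ with $F\circ A=F$. Let $\Bx\in\bZ^2$ with $F(\Bx)\ne0$. Call $\Bx'\in\bZ^2$ a \emph{partner} of $\Bx$ if $F(\Bx')=F(\Bx)$. Let $\nu(\Bx)$ be the number of partners, and let $\nu_0(\Bx)$ be the number of $A\in\Aut F$ with $A\Bx\in\bZ^2$. By Stewart's bound for Thue equations \cite{St}, $\nu(\Bx)\ll|F(\Bx)|^\ep$. We have
\begin{equation}\label{split}
R_{F,k}(Z)=\sum_{\Bx\in\cN_{F,k}(Z)}\frac1{\nu_0(\Bx)}-\mathcal E,\qquad \mathcal E=\sum_{\Bx\in\cN_{F,k}(Z)}\Big(\frac1{\nu_0(\Bx)}-\frac1{\nu(\Bx)}\Big).
\end{equation}

The value of $\nu_0(\Bx)$ depends only on which of the lattices $\bZ^2\cap A^{-1}\bZ^2$ contain $\Bx$. So $1/\nu_0$ is a fixed linear combination of indicator functions of lattices. In a basis of any one of these lattices, $F$ becomes a form whose irreducible factors have the same degrees as before. By Theorem \ref{T3}, the first sum in (\ref{split}) is therefore $C_{F,k}Z^{2/d}$ plus an error of the size given there. Moreover $C_{F,k}\ge c_{F,k}/|\Aut F|>0$. It remains to study $\mathcal E$.

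A vector $\Bx$ contributes to $\mathcal E$ only if it is fixed by some $A\ne I$ in $\Aut F$, or has a partner outside its orbit under $\Aut F$. There are $O(B)$ vectors of the first kind, and $O(1)$ of them are primitive. There are $O(Z^{\beta_F+\ep})$ of the second kind, by \cite[Section 2]{SX1}. This proves Theorem \ref{T2} for $d\le11$. Suppose from now on that $d\ge12$.

Consider a line or conic on $\mathcal X$ that is defined over $\bQ$ and has a rational point, and on which $F(\Bx)$ does not vanish identically. The last condition is automatic for conics, because the locus $F(\Bx)=F(\Bx')=0$ is a union of lines. Parametrize the curve by $(\Bq(\Bs),\Bq'(\Bs))$, where $\Bq$ and $\Bq'$ are pairs of binary forms of degree $1$ or $2$ and the four forms have no common zero. Put $G=F(\Bq)=F(\Bq')$.

At each point of $\bP^1$ one of $\Bq,\Bq'$ is non-zero, and at most one linear factor of $F$ vanishes at that vector. So the zeros of $G$ have multiplicity at most $2$. A zero of $\Bq$ would be a zero of $G$ of multiplicity at least $d$, so $\Bq$ has none. In the case of a line it follows that $\Bq'=A\Bq$ with $A\in\Aut F$. In the case of a conic, $\Bq$ defines a double cover $\bP^1\to\bP^1$.

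For a conic, suppose that $|G(\Bs)|\ll T^{2d}$ and $|\Bs|\asymp Y\ge T$. Then some linear factor of $G$ is $O(T^dY^{1-d})$ at $\Bs$. If $\Bs$ is integral and $G(\Bs)\ne0$, then also $|\Bs|^2\ll|\Bq(\Bs)|\ll T^{4d}$. So the proof of (\ref{cusp}) gives, for $S\ge T\ge1$,
\begin{equation}\label{cusp2}
|\{\Bs\text{ primitive}:0<|G(\Bs)|\ll T^{2d},\ |\Bs|>S\}|\ll T^dS^{2-d}+\log2T,
\end{equation}
and the corresponding region has area $O(T^dS^{2-d})$. The common factor of the values of the four forms at a primitive $\Bs$ is bounded. Taking $S=T=V^{1/2}$, we see that the conic has $O(V)$ primitive integer points with $0<|F(\Bx)|\le V^d$.

We now count the values $h=F(\Bx)$ with $0<|h|\le V^d$ that come from primitive points $(\Bx,\Bx')$ of $\mathcal X$ with $\Bx'$ outside the orbit of $\Bx$. Put $X=V^{9/8}$, so that
\begin{equation}\label{choice}
X^{0.885}\le V^{0.996},\qquad V^dX^{2-d}\le V^{3/4}.
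\end{equation}
The conics give $O(V)$ values. By Lemma \ref{surface}, the other points of height at most $X$ give $O(V^{0.996})$. For the remaining points one of $|\Bx|,|\Bx'|$ exceeds $X$. Summing (\ref{cusp}) over the greatest common divisor of the coordinates of that vector, we get $O(V\log2V)$ values. To include imprimitive points, take $V=B/g$ and sum over $g\le B$. Since $\nu(\Bx)\ll Z^\ep$, we conclude that $\mathcal E\ll B^{1+\ep}$. This proves Theorem \ref{T2}.

\medskip

Assume now the hypotheses of Theorem \ref{T1}. Then $k\ge4$ and $\omega<1$. As $k\le d$, every vector in $\cN_{F,k}(Z)$ is primitive. We must show that
\begin{equation}\label{goal}
\mathcal E=C'_{F,k}B+O(B^{1-\delta}).
\end{equation}

Call two of the double covers above \emph{equivalent} if they differ by an automorphism of the source defined over $\bQ$. This means that they define the same quadratic extension of $\bQ(t)$, where $t=x/y$. From each of the finitely many classes choose a representative $\Bq$ with integer coefficients. Let $\cQ$ be the set of pairs $\Bq'$ of rational quadratic forms with $F(\Bq')=F(\Bq)$.

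For $\Bq'\in\cQ$ there are two possibilities. Either $(\Bq,\Bq')$ covers a line twice and $\Bq'=A\Bq$ with $A\in\Aut F$, or it parametrizes a conic in the given class. Each such conic arises from exactly two $\Bq'$, and the two parametrizations differ by the involution of the cover. In particular $\cQ$ is finite.

Call $\Bx\in\cN_{F,k}(Z)$ \emph{exceptional} in the following cases.
\begin{enumerate}
\item[(a)] It is fixed by some $A\ne I$ in $\Aut F$; or its direction is a branch point of some $\Bq$; or its direction is that of $\Bq(\Bs)$, where two members of $\cQ$ agree at $\Bs$.
\item[(b)] It has a partner $\Bx'$ such that $(\Bx,\Bx')$ lies on no line or conic of $\mathcal X$ defined over $\bQ$.
\item[(c)] Its direction is the image of a rational point under each of two inequivalent covers.
\end{enumerate}
Case (a) gives $O(1)$ vectors. By (\ref{cusp}), Lemma \ref{surface} and (\ref{choice}) with $V=B$, case (b) gives $O(B^{0.996+\ep})$ vectors. In case (c) the direction lifts to a rational point on the fibre product of the two covers. This is a fixed curve, irreducible over $\bQ$, on which $t$ has degree $4$. It has $O(X^{1/2+\ep})$ rational points at which $t$ has height at most $X$. Using (\ref{cusp}) again for $|\Bx|>B^{9/8}$, we find that there are $O(B^{1-\delta})$ exceptional vectors in all.

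Let $\Bx$ be unexceptional. If its direction is not the image of a rational point under any $\Bq$, then $\nu(\Bx)=\nu_0(\Bx)$. Otherwise, for a unique $\Bq$,
\[\Bx=\pm\Bq(\Bs)/g(\Bs),\]
where $\Bs$ is primitive and $g(\Bs)$ is the greatest common divisor of the coordinates of $\Bq(\Bs)$. Four vectors $\Bs$ correspond to the pair $\pm\Bx$. The partners of $\Bx$ are precisely the integral vectors among $\pm\Bq'(\Bs)/g(\Bs)$, with the same sign and with $\Bq'\in\cQ$, and these vectors are distinct.

Let $n(\Bs)$ be the number of $\Bq'\in\cQ$ for which $\Bq'(\Bs)/g(\Bs)$ is integral. Let $n_0(\Bs)$ be the number of these that have the form $A\Bq$, and put $\varpi(\Bs)=1/n_0(\Bs)-1/n(\Bs)\ge0$. We have shown that
\begin{equation}\label{conicsum}
\mathcal E=\frac12\sum_\Bq\sum_\Bs\varpi(\Bs)+O(B^{1-\delta}),
\end{equation}
where $\Bs$ runs through the primitive vectors for which $G(\Bs)/g(\Bs)^d$ is $k$-free and lies in $[-Z,Z]$.

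Fix $\Bq$, and let $G_0$ be the product of the distinct primitive irreducible factors of $G$. The number $g(\Bs)$ divides the resultant of $\Bq$. So we can choose a positive multiple $q_0$ of this resultant, of the content of $G$ and of the discriminant of $G_0$ with the following property. For primitive $\Bs$, the values $g(\Bs)$ and $\varpi(\Bs)$, and the truth of the condition
\begin{equation}\label{local}
p^k\nmid G(\Bs)/g(\Bs)^d\quad\text{for all }p\mid q_0,
\end{equation}
depend only on $\Bs$ modulo $q_0$. Let $\mathcal A_\Bq$ be the set of classes of primitive vectors modulo $q_0$ that satisfy (\ref{local}). For $p\nmid q_0$ the condition $p^k\nmid G(\Bs)$ already implies that $p\nmid\Bs$. Define $A_G$ and $\rho_G$ as for $F$, and put
\[\mathfrak S_\Bq=\frac{A_G}{q_0^2}\prod_{p\nmid q_0}\big(1-\rho_G(p^k)p^{-2k}\big).\]

\begin{lemma}\label{conic}
Let $\Ba\in\mathcal A_\Bq$. The number of $\Bs\equiv\Ba\pmod{q_0}$ such that $|G(\Bs)|\le g(\Ba)^dZ$ and $p^k\nmid G(\Bs)$ for all $p\nmid q_0$ is $g(\Ba)\mathfrak S_\Bq B+O(B^{1-\delta})$.
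\end{lemma}

\begin{proof}
Put $T=B^{1/2}$, $M=T^{\delta_1}$ and $S=T^{1+\delta_2}$. By (\ref{cusp2}), imposing $|\Bs|\le S$ changes both the count and the area $g(\Ba)A_GB$ of the region by $O(T^{2-\delta_2})$.

Below, $m$ and $m'$ are squarefree and prime to $q_0$. If $\Bs$ is primitive and $m^k\mid G(\Bs)$, then $m^2\mid G_0(\Bs)$, because $k\ge4$ and the factors of $G$ have multiplicity at most $2$. So $\Bs$ lies in one of $O(m^\ep)$ lattices of determinant $m^2$. Allowing also for the vectors divisible by $p$, we get $\rho_G(p^k)p^{-2k}\ll p^{-2}$.

Detect the sieve condition by $\sum_{m^k\mid G(\Bs)}\mu(m)$. Counting in residue classes modulo $q_0m^k$, we find that the terms with $m\le M$ give
\[g(\Ba)\mathfrak S_\Bq B+O\big(T^{2-\delta_2}+T^2M^{\ep-1}+M^{2k+1}S\big).\]

Since $F$ has no rational linear factor, $G(\Bs)\ne0$ for integral $\Bs\ne0$. So the other terms are bounded by $O(T^\ep)$ times the number of non-zero $\Bs$ with $|\Bs|\le S$ and $m^k\mid G(\Bs)$ for some $m>M$. Write $\Bs=e\Bs_0$ with $\Bs_0$ primitive. There are $O(S^2M^{-1/2})$ vectors with $e>M^{1/2}$. For the rest, $m'^k\mid G(\Bs_0)$ for some $m'>M^{1/2}$. By Lemma \ref{gon}(i), the number with $m'\le S^{3/2}$ is
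\[\ll S^\ep\sum_{e\le M^{1/2}}\ \sum_{M^{1/2}<m'\le S^{3/2}}\Big(1+\frac{S^2}{e^2m'^2}\Big)\ll S^\ep\big(M^{1/2}S^{3/2}+S^2M^{-1/2}\big).\]

If $m'>S^{3/2}$, put $\Bx=\Bq(\Bs_0)/g(\Bs_0)$. This vector is primitive and $|\Bx|\ll S^2$. The lattice $\Lambda=\bZ\Bx+m'^k\bZ^2$ belongs to $\cL$, and $\|\Lambda\|\ll S^2$. Its determinant exceeds $S^6$, so for large $S$ it determines $\pm\Bx$. By (\ref{key}) there are therefore $O(M^{1/2}S^{2\omega+\ep})$ such $\Bs$.

Since $\omega<1$, the lemma follows on taking $\delta_1$ small and then $\delta_2$ much smaller.
\end{proof}

By (\ref{conicsum}) and Lemma \ref{conic}, the estimate (\ref{goal}) holds with
\begin{equation}\label{Cprime}
C'_{F,k}=\frac12\sum_\Bq\mathfrak S_\Bq\sum_{\Ba\in\mathcal A_\Bq}g(\Ba)\varpi(\Ba).
\end{equation}
This proves Theorem \ref{T1}.

All terms in (\ref{Cprime}) are non-negative. Suppose that one of them is positive. Then Lemma \ref{conic} provides a primitive $\Bs$ with $\varpi(\Bs)>0$ and $G(\Bs)/g(\Bs)^d$ $k$-free. For some $\Bq'\in\cQ$ not of the form $A\Bq$, the point $(\Bq(\Bs),\Bq'(\Bs))/g(\Bs)$ is then an integer point on a conic, at which $F$ is $k$-free.

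Conversely, let $(\Bx,\Bx')$ be an integer point on a conic of $\mathcal X$ defined over $\bQ$, with $F(\Bx)$ $k$-free. Then $\Bx$ is primitive, so up to sign the point has the shape just described. Its parameter $\Bs$ lies in a class of $\mathcal A_\Bq$ and satisfies $\varpi(\Bs)>0$. Since $p^k\nmid G(\Bs)$ for $p\nmid q_0$, no factor of the absolutely convergent product $\mathfrak S_\Bq$ vanishes. Hence $C'_{F,k}>0$, and Theorem \ref{T4} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BDH} D.~Boneh, G.~Durfee and N.~Howgrave-Graham, \emph{Factoring $N=p^rq$ for large $r$}, CRYPTO '99, Lecture Notes in Comput. Sci. 1666, 326--337.

\bibitem{Br} T.~D.~Browning, \emph{Power-free values of polynomials}, Arch. Math. 96 (2011), 139--150.

\bibitem{CCDN} W.~Castryck, R.~Cluckers, P.~Dittmann and K.~H.~Nguyen, \emph{The dimension growth conjecture, polynomial in the degree and without logarithmic factors}, Algebra Number Theory 14 (2020), 2261--2294.

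\bibitem{Da} H.~Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. 26 (1951), 179--183.

\bibitem{GM} F.~Gouv\^ea and B.~Mazur, \emph{The square-free sieve and the rank of elliptic curves}, J. Amer. Math. Soc. 4 (1991), 1--23.

\bibitem{Gr} G.~Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. 43 (1992), 45--65.

\bibitem{HB1} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, with an appendix by J.-L.~Colliot-Th\'el\`ene, Ann. of Math. 155 (2002), 553--598.

\bibitem{HB2} D.~R.~Heath-Brown, \emph{Square-free values of $n^2+1$}, Acta Arith. 155 (2012), 1--13.

\bibitem{Ho} C.~Hooley, \emph{On the power-free values of polynomials in two variables}, in Analytic Number Theory, Cambridge Univ. Press, 2009, 235--266.

\bibitem{Kr} E.~Kr\"atzel, \emph{Lattice Points}, Kluwer, 1988.

\bibitem{Ma} K.~Mahler, \emph{Zur Approximation algebraischer Zahlen III}, Acta Math. 62 (1933), 91--166.

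\bibitem{O1} OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint, 24 September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{Re} T.~Reuss, \emph{Power-free values of polynomials}, Bull. London Math. Soc. 47 (2015), 270--284.

\bibitem{Sa} P.~Salberger, \emph{Counting rational points on projective varieties}, Proc. London Math. Soc. 126 (2023), 1092--1133.

\bibitem{St} C.~L.~Stewart, \emph{On the number of solutions of polynomial congruences and Thue equations}, J. Amer. Math. Soc. 4 (1991), 793--835.

\bibitem{ST} C.~L.~Stewart and J.~Top, \emph{On ranks of twists of elliptic curves and power-free values of binary forms}, J. Amer. Math. Soc. 8 (1995), 943--973.

\bibitem{SX1} C.~L.~Stewart and S.~Y.~Xiao, \emph{On the representation of integers by binary forms}, Math. Ann. 375 (2019), 133--163; arXiv:1605.03427.

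\bibitem{SX2} C.~L.~Stewart and S.~Y.~Xiao, \emph{On the representation of $k$-free integers by binary forms}, Rev. Mat. Iberoam. 37 (2021), 723--748; arXiv:1612.00487.

\bibitem{Wo} R.~Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993), 177--184.

\bibitem{Xi} S.~Y.~Xiao, \emph{Power-free values of binary forms and the global determinant method}, Int. Math. Res. Not. (2017), 5078--5135.

\end{thebibliography}

\end{document}
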